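\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,url}

\newcommand\Ga{\Gamma}
\newcommand\Si{\Sigma}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\CC{\mathbb{C}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cG{\mathcal{G}}
\newcommand\cX{\mathcal{X}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\A{\mathrm{A}}
\newcommand\Sy{\mathrm{S}}
\newcommand\M{\mathrm{M}}
\newcommand\D{\mathrm{D}}
\newcommand\N{\mathbf{N}}
\newcommand\C{\mathbf{C}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\AGL{\mathrm{AGL}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Quasi-semiregular automorphisms in prime valency]{Prime-valent graphs with a quasi-semiregular automorphism: the infinite families and the pentavalent classification}
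\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-identity automorphism of a graph is \emph{quasi-semiregular} if it has exactly one fixed vertex and all its other cycles have one length. Yin, Feng, Zhou and Jia showed that a connected symmetric graph of prime valency $p\geq5$ with such an automorphism is a Cayley graph on a $2$-group, or a nilpotent normal cover of a graph on which a simple group $T$ is arc-transitive. They determined the quotient graphs for $p=5$ and asked for their covers.

For every prime $p\geq5$, we determine exactly which groups $T$ occur for infinitely many graphs, and we show that these groups account for all but finitely many graphs. For $p=5$ we find all the covers and so complete the classification: there are ten sporadic graphs, and one graph of order $6n^4$ for each $n$ prime to $5$. The covering group is always abelian when $p=5$, but for every $p\geq7$ it is non-abelian infinitely often.
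\end{abstract}

\section{Introduction}

All graphs below are finite, simple and undirected. A graph $\Ga$ is \emph{$G$-arc-transitive} if $G\leq\Aut(\Ga)$ is transitive on the ordered pairs of adjacent vertices, and \emph{symmetric} if this holds for $G=\Aut(\Ga)$. A non-identity automorphism is \emph{quasi-semiregular} if it has a unique fixed vertex and its other cycles are equally long.

The notion is due to Kutnar, Malni\v{c}, Mart\'{\i}nez and Maru\v{s}i\v{c}~\cite{KMMM}, and it has proved very restrictive. Among connected cubic symmetric graphs, only $K_4$, the Petersen graph and the Coxeter graph have such an automorphism~\cite{FHKKM}. The tetravalent case was settled in \cite{FHKKM,YF}. Giudici, Morgan and Praeger~\cite{GMP} have since studied quasi-semiregular elements of primitive permutation groups.

For a prime $p\geq5$, let $\cQ_p$ be the set of connected vertex-transitive graphs of valency $p$, up to isomorphism, that have a quasi-semiregular automorphism. Such an automorphism permutes the neighbours of its fixed vertex in a single cycle, so every graph in $\cQ_p$ is symmetric. If $N$ is a semiregular group of automorphisms of $\Ga$, then $\Ga_N$ denotes the quotient graph on the orbits of $N$. When $N$ is normal in an arc-transitive group and $\Ga_N$ has the same valency as $\Ga$, we call $\Ga$ a \emph{normal $N$-cover} of $\Ga_N$.

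The closest earlier work is that of Yin, Feng, Zhou and Jia~\cite{YFZJ}. They proved that if $\Ga\in\cQ_p$ has no solvable arc-transitive group of automorphisms, then $\Aut(\Ga)$ has a nilpotent normal subgroup $N$ such that $\Aut(\Ga)/N$ is almost simple, and the socle $T$ of this quotient is arc-transitive on $\Ga_N$. Since $N$ is the solvable radical of $\Aut(\Ga)$, both groups depend only on $\Ga$, and we write $N(\Ga)$ and $T(\Ga)$. For general $p$ their theorem does not identify $T(\Ga)$. For $p=5$ they showed that $\Ga_N$ is $K_6$ or one of seven graphs $\cG_m$, constructed a cover of $K_6$ of order $6r^4$ for each prime $r\geq7$, and posed the following problem \cite[Problem~B]{YFZJ}.

\medskip
\noindent\textbf{Problem A.} Determine the nilpotent normal covers of $K_6$ and of the graphs $\cG_m$ that lie in $\cQ_5$.
\medskip

Our first theorem identifies $T(\Ga)$ for every $p$, apart from finitely many graphs.

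\begin{theorem}\label{th:valp}
Let $p\geq5$ be a prime and $T$ a non-abelian simple group. There are infinitely many $\Ga\in\cQ_p$ with $T(\Ga)\cong T$ if and only if $T$ is one of the following:
\begin{enumerate}[\rm (1)]
\item $\PSL_2(p)$;
\item $\A_p$, where $p\equiv1\pmod 4$;
\item $\PSL_n(q)$, where $n$ is prime, $p=\frac{q^n-1}{q-1}$ and $(n,q)\neq(3,3),(5,2)$;
\item $\PSU_n(q)$, where $n$ is an odd prime, $p=\frac{q^n+1}{q+1}$ and $(n,q)\neq(3,3),(5,2)$.
\end{enumerate}
Moreover, for all but finitely many $\Ga\in\cQ_p$, the graph $\Ga$ has no solvable arc-transitive group of automorphisms, $T(\Ga)$ is in this list, and the stabilizer in $T(\Ga)$ of a vertex of $\Ga_{N(\Ga)}$ is the normalizer of a Sylow $p$-subgroup.
\end{theorem}

In case (1) the quotient graph is $K_{p+1}$. For example, when $p=7$, $11$, $19$ or $23$, all but finitely many members of $\cQ_p$ are nilpotent normal covers of $K_{p+1}$.

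Our second theorem solves Problem~A. For $n\geq1$, let $e_i$ $(i\in\ZZ_5)$ be the standard basis of $\ZZ_n^5$, and let $L_n\cong\ZZ_n^4$ consist of the vectors with coordinate sum $0$. Define $\cX_n$ to have vertex set $(\ZZ_5\cup\{\infty\})\times L_n$ and, for $i\in\ZZ_5$ and $z\in L_n$, the edges
\begin{equation}\label{eq:X}
\begin{gathered}
(\infty,z)\sim(i,z),\qquad (i,z)\sim(i+1,\,z+e_i-e_{i-2}),\\
(i,z)\sim(i+2,\,z+e_i-e_{i-1}).
\end{gathered}
\end{equation}
Thus $\cX_1=K_6$. The graphs $\cG_m$, where $m$ is the order, are those of \cite{YFZJ}; see Proposition~\ref{pro:five}.

\begin{theorem}\label{th:val5}
A connected pentavalent vertex-transitive graph has a quasi-semiregular automorphism if and only if it is one of the following pairwise non-isomorphic graphs:
\begin{enumerate}[\rm (1)]
\item $\cG_{2^4}$, $\cG_{2^8}$ or $\cG_{2^{12}}$;
\item $\cG_m$ with $m\in\{36,66,126,396,1456,2016,22176\}$;
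\item $\cX_n$, of order $6n^4$, with $5\nmid n$.
\end{enumerate}
In {\rm(3)}, $\Aut(\cX_n)\cong\ZZ_n^4.\Sy_5$ whenever $n>1$.
\end{theorem}

So none of the seven graphs in (2) has a proper cover of the required kind, and $N(\Ga)$ is abelian in valency $5$. The last fact is not forced by group theory alone, since $\A_5$ can act on a non-abelian group with its elements of order $5$ fixed-point-free; see \cite{APW,DJL}. It also fails in every larger prime valency.

\begin{theorem}\label{th:nonab}
For every prime $p\geq7$, there are infinitely many $\Ga\in\cQ_p$ such that $\Ga_{N(\Ga)}=K_{p+1}$ and $N(\Ga)$ is non-abelian.
\end{theorem}

We study covers through the action of $T$ on the first homology group of the quotient graph, a standard method \cite{MMP,MNS}. The main outside input for Theorem~\ref{th:valp} is a theorem of Zalesskii~\cite{Z99}, which rests on the classification of finite simple groups. Theorem~\ref{th:val5} uses the list of quotient graphs obtained in \cite{YFZJ} with the help of \textsc{Magma}, but needs no further machine computation.

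Section~2 collects the results we quote. Theorems~\ref{th:valp}--\ref{th:nonab} are proved in Sections~3--5, and Section~6 states what remains open. Group notation follows \cite{Atlas}, except that $\ZZ_m$ and $\D_m$ are the cyclic and dihedral groups of order $m$. If a group $X$ acts on a module $V$, then $V^X$ is the space of fixed vectors.

\section{Preliminary}

We begin with the results of \cite{YFZJ}, numbered as in the arXiv version.

\begin{proposition}[{\cite[Theorem 1.1, Lemmas 3.1 and 3.3]{YFZJ}}]\label{pro:red}
Let $\Ga\in\cQ_p$ and $A=\Aut(\Ga)$. The Sylow $p$-subgroups of $A$ have order $p$, and all elements of order $p$ in $A$ are quasi-semiregular. Furthermore:
\begin{enumerate}[\rm (1)]
\item If $A$ has a solvable arc-transitive subgroup, then $\Ga$ is a Cayley graph on a $2$-group that is generated by $p$ involutions and has a fixed-point-free automorphism of order $p$.
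\item Otherwise $A$ has a nilpotent semiregular normal subgroup $N$ such that $\Ga$ is a normal $N$-cover of $\Ga_N\in\cQ_p$, the group $A/N\leq\Aut(\Ga_N)$ is almost simple, and its socle is arc-transitive on $\Ga_N$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.2 and Section 4]{YFZJ}}]\label{pro:five}
The graphs in $\cQ_5$ with a solvable arc-transitive group of automorphisms are $\cG_{2^4}$, $\cG_{2^8}$ and $\cG_{2^{12}}$. The graphs in $\cQ_5$ with a non-abelian simple arc-transitive group $T$ are as follows, where $T_v$ is a vertex stabilizer.
\[
\begin{array}{lll|lll}\hline
\text{Graph}&T&T_v&\text{Graph}&T&T_v\\ \hline
K_6&\PSL_2(5),\ \A_6&\D_{10},\ \A_5&\cG_{396}&\M_{11}&\AGL_1(5)\\
\cG_{36}&\A_6&\D_{10}&\cG_{1456}&{}^2B_2(8)&\AGL_1(5)\\
\cG_{66}&\PSL_2(11)&\D_{10}&\cG_{2016}&\PSL_3(4)&\D_{10}\\
\cG_{126}&\A_9&(\A_4\times\A_5)\rtimes\ZZ_2&\cG_{22176}&\M_{22}&\AGL_1(5)\\ \hline
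\end{array}
\]
\end{proposition}

The graph $\cG_{126}$ is the odd graph: its vertices are the $4$-subsets of $\{1,\dots,9\}$, and disjoint subsets are adjacent.

Next come three boundedness results. Part (1) is due to Thompson~\cite{Th} and Higman~\cite{Hi}, part (2) to Trofimov and Weiss (see \cite{TW,We} and the account in \cite{CLP}), and part (3) to Hartley~\cite{Ha}.

\begin{proposition}\label{pro:bound}
Let $p$ be a prime.
\begin{enumerate}[\rm (1)]
\item A finite group with a fixed-point-free automorphism of order $p$ is nilpotent, of class bounded in terms of $p$.
\item The vertex stabilizers of connected symmetric graphs of valency $p$ have order bounded in terms of $p$.
\item If $x$ is an element of a finite non-abelian simple group $T$, then $|T|$ is bounded in terms of $|\C_T(x)|$.
\end{enumerate}
\end{proposition}

The $i$th lower central factor of a group $N$ is a quotient of the $i$th tensor power of $N/N'$. So the order of a group $N$ as in (1) is bounded in terms of $p$ and $|N/N'|$.

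Zalesskii \cite{Z99} (see also \cite{Z08}) classified the irreducible complex representations of quasi-simple groups with cyclic Sylow $p$-subgroups in which a $p$-element has fewer distinct eigenvalues than its order. We need the following special case.

\begin{proposition}\label{pro:Z}
Let $T$ be a non-abelian simple group with a Sylow subgroup $P$ of prime order $p\geq5$, and let $V$ be an irreducible $\CC T$-module with $V^P=0$. Then $\dim V\leq p-1$, and $T$ is one of the following: $\PSL_2(p)$; $\A_p$; $\PSL_n(q)$ with $n$ prime and $p=\frac{q^n-1}{q-1}$; $\PSU_n(q)$ with $n$ an odd prime and $p=\frac{q^n+1}{q+1}$; $\M_{11}$ with $p=11$; $\M_{23}$ with $p=23$.
\end{proposition}

In each of these groups $\N_T(P)=P\rtimes D$ is a Frobenius group with cyclic complement $D$. In the third and fourth cases $T=\SL_n(q)$ or $\SU_n(q)$, the group $P$ is a Singer subgroup, and $|D|=n$. In the other cases $|D|=(p-1)/2$. The overgroups of $\N_T(P)$ are known from \cite{Be,Atlas,LPS}.

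\begin{proposition}\label{pro:max}
Let $T$ be as in Proposition~\ref{pro:Z}, with $p\equiv1\pmod4$ if $T=\A_p$. Then $\N_T(P)$ is maximal in $T$, with the following exceptions.
\begin{enumerate}[\rm (1)]
\item $T=\A_{17}$, and the maximal overgroups of $\N_T(P)$ are isomorphic to $\mathrm{P\Gamma L}_2(16)$.
\item $T=\PSU_3(3)$, $\PSU_5(2)$ or $\M_{11}$. There is a subgroup strictly between $\N_T(P)$ and $T$, and every such subgroup is isomorphic to $\PSL_2(p)$.
\end{enumerate}
\end{proposition}

Finally, we recall some covering theory \cite{MMP,MNS}. Let $\Si$ be a connected $T$-arc-transitive graph and $H=H_1(\Si,\ZZ)$. Suppose that $\Ga$ is a connected normal $N$-cover of $\Si$ to which $T$ lifts, with lifted group $E=N.T$. Then $N/N'$ is a quotient of $H$ as a $T$-module. Conversely, every finite quotient module of $H$ is the group $N$ of such a cover, and the submodule factored out determines the cover. The projection $E\to T$ maps vertex, arc and edge stabilizers isomorphically onto the corresponding stabilizers in $T$.

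\section{Proof of Theorem~\ref{th:valp}}

Fix a prime $p\geq5$. A \emph{basic pair} $(\Si,T)$ consists of a graph $\Si\in\cQ_p$ and a non-abelian simple arc-transitive subgroup $T\leq\Aut(\Si)$. Given a basic pair, let $\{v,w\}$ be an edge, $T_{vw}$ the arc stabilizer, $T_{\{v,w\}}$ the edge stabilizer, and $P=\langle x\rangle$ a Sylow $p$-subgroup of $T_v$. As $P$ fixes no other vertex, $\N_T(P)\leq T_v$.

Consider a connected normal $N$-cover $\Ga$ of $\Si$ to which $T$ lifts, with lifted group $E$. We call $(\Ga,E,N)$ an \emph{admissible cover} of $(\Si,T)$ if $\Ga\in\cQ_p$. We also write $v,w$ for adjacent vertices of $\Ga$ above $v,w$, and $x$ for the element of $E_v$ above $x$. By connectivity, $E$ is generated by $E_v$ and any element interchanging $v$ and $w$. A basic pair is of \emph{infinite type} if it has infinitely many admissible covers, or equivalently, if $|N|$ is unbounded over its admissible covers.

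\begin{lemma}\label{lm:adm}
The cover $(\Ga,E,N)$ is admissible if and only if $\C_N(x)=1$. In that case:
\begin{enumerate}[\rm (1)]
\item $N$ is a nilpotent $p'$-group, and $x$ is fixed-point-free on every $x$-invariant section of $N$;
\item every element of $E$ whose image in $T$ has order $p$ itself has order $p$;
\item $E$ is generated by its elements of order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex fixed by $x$ lies in the orbit $v^N$, and $v^g$ with $g\in N$ is fixed exactly when $g\in\C_N(x)$. With Proposition~\ref{pro:red}, this proves the criterion.

Suppose that $\C_N(x)=1$. Then $|N|\equiv1\pmod p$, and (1) follows from Proposition~\ref{pro:bound}(1) and coprime action. For $p\nmid i$, the $N$-class of $x^i$ has size $|N|$, so it is the whole coset $x^iN$. Sylow's theorem now gives (2). The elements of order $p$ generate a subgroup that contains $xN$ and maps onto $T$, which gives (3).
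\end{proof}

\begin{lemma}\label{lm:finite}
Only finitely many graphs in $\cQ_p$ have a solvable arc-transitive group of automorphisms, and there are only finitely many basic pairs.
\end{lemma}

\begin{proof}
The $2$-group in Proposition~\ref{pro:red}(1) has abelianization of order at most $2^p$. So its order is bounded, by the remark after Proposition~\ref{pro:bound}. For a basic pair we have $\C_T(x)\leq T_v$, so $|T|$ is bounded by Proposition~\ref{pro:bound}(2) and (3).
\end{proof}

Let $R$ be the subgroup of $H=H_1(\Si,\ZZ)$ generated by all elements that are fixed by some element of order $p$ in $T$, and put $\Lambda=H/R$. This is a $T$-module. For a $\CC T$-module $V$, put
\[
\mu(V)=\dim V^{T_{vw}}-\dim V^{T_{\{v,w\}}}.
\]

\begin{lemma}\label{lm:crit}
Let $(\Si,T)$ be a basic pair.
\begin{enumerate}[\rm (1)]
\item For every admissible cover, $N/N'$ is a quotient module of $\Lambda$. Conversely, every finite quotient module of $\Lambda$ of order prime to $p$ defines an admissible cover.
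\item If $V$ is an irreducible $\CC T$-module with $V^P=0$, then its multiplicity in $H\otimes\CC$ is $\mu(V)$.
\item $(\Si,T)$ is of infinite type if and only if some $\CC T$-module $V$ has $V^P=0$ and $\mu(V)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lm:adm}(1), $R$ maps trivially to $N/N'$. Conversely, $1+x+\dots+x^{p-1}$ annihilates $\Lambda$. Hence a fixed point of $x$ in a quotient of $\Lambda$ is annihilated by $p$, and Lemma~\ref{lm:adm} applies.

(2) The chain complex of $\Si$ gives an exact sequence
\[
0\to H\otimes\CC\to C_1\to C_0\to\CC\to0 .
\]
Here $C_0$ is the permutation module on the vertices, and $C_1$ is induced from the linear character of $T_{\{v,w\}}$ with kernel $T_{vw}$. By Frobenius reciprocity, $V$ has multiplicity $\mu(V)$ in $C_1$, and multiplicity $\dim V^{T_v}=0$ in $C_0$.

(3) If $\Lambda$ is finite, then $|N/N'|$ is bounded by (1), and so $|N|$ is bounded. If $\Lambda$ is infinite, the modules $\Lambda/n\Lambda$ with $p\nmid n$ give infinitely many admissible covers. Now $R\otimes\CC$ is the sum of those irreducible submodules of $H\otimes\CC$ in which $P$ fixes a non-zero vector. So $\Lambda$ is infinite exactly when $H\otimes\CC$ has a constituent $V$ with $V^P=0$. Since $\mu$ is additive, the result follows from (2).
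\end{proof}

Suppose that $T$ is a group in Proposition~\ref{pro:Z}, and write $\N_T(P)=P\rtimes D$. Let $y\in\N_T(D)$ satisfy $y^2\in D$ and $\langle PD,y\rangle=T$. The coset graph defined by $PD$ and $y$ is then connected of valency $p$. Its vertices may be identified with the Sylow $p$-subgroups of $T$, so $x$ fixes exactly one vertex. We obtain a basic pair with
\[
T_v=PD,\qquad T_{vw}=D,\qquad T_{\{v,w\}}=\langle D,y\rangle,
\]
and every basic pair with $T_v=\N_T(P)$ arises in this way.

Let $V$ have character $\chi$ and satisfy $V^P=0$. Then $D$ permutes the eigenspaces of $P$ on $V$ semiregularly, so $\chi$ vanishes on $D\setminus\{1\}$. Hence, if all elements of $Dy$ are conjugate to $y$ in $T$, then
\begin{equation}\label{eq:mu}
\mu(V)=\frac{\chi(1)-|D|\,\chi(y)}{2|D|}.
\end{equation}

\begin{lemma}\label{lm:list}
A simple group $T$ occurs in a basic pair of infinite type if and only if it is listed in Theorem~\ref{th:valp}. In every such pair, $T_v=\N_T(P)$.
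\end{lemma}

\begin{proof}
By Lemma~\ref{lm:crit}(3), only the groups in Proposition~\ref{pro:Z} need be considered. In Cases 1 and 3 below, $\N_T(P)$ is maximal by Proposition~\ref{pro:max}. So in those cases $T_v=\N_T(P)$, and it suffices to exhibit one pair of infinite type.

\smallskip
\noindent\textbf{Case 1.} $T=\PSL_2(p)$.

Take $\Si=K_{p+1}$. The edge stabilizer is dihedral of order $p-1$, and all involutions of $T$ are conjugate. Choose a non-trivial character $\theta$ of the non-split torus $\ZZ_{(p+1)/2}$ that is trivial on its involution, if it has one. The associated discrete series character $\chi$ has degree $p-1$ and takes the value $-1$ on $P\setminus\{1\}$, so $V^P=0$. Also $\chi(y)=0$ if $p\equiv1\pmod4$, and $\chi(y)=-2$ otherwise. Thus $\mu(V)>0$ by \eqref{eq:mu}.

\smallskip
\noindent\textbf{Case 2.} $T=\A_p$ with $p\geq7$.

Let $T$ act on $\ZZ_p$, with $P$ the group of translations and $D$ the group of multiplications by non-zero squares. Put $m=|D|=(p-1)/2$. The only non-trivial irreducible module of dimension at most $p-1$ is the deleted permutation module $V$. We have $\mu(V)>0$ if and only if $T_{\{v,w\}}$ interchanges two orbits of $T_{vw}$ on $\ZZ_p$.

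Suppose that it does. Since $PD\leq T_v$ is transitive on the neighbours of $v$, we may choose $w$ so that $D\leq T_{vw}$. The orbits of $D$ have lengths $1,m,m$. As $T_{vw}$ has two orbits of equal length, it has the same orbits as $D$. Having index $p$ in $T_v$, it is the stabilizer of $0$ in $T_v$. So $T_v$ is not $2$-transitive, and Burnside's theorem on groups of prime degree gives $T_v=PD$ and $T_{vw}=D$. If $m$ is odd, then $T_{\{v,w\}}\setminus D$ contains an involution. It interchanges two sets of size $m$, so it is an odd permutation, which is impossible. Hence $p\equiv1\pmod4$.

Conversely, let $p\equiv1\pmod4$ and let $g$ be a primitive root modulo $p$. Let $y$ fix $0$, multiply the non-zero squares by $g$, and multiply the non-squares by $g^{-1}$. Then $y$ is a product of $m$ disjoint transpositions, so $y\in T$. It centralizes $D$, interchanges two orbits of $D$, and is not in $PD$. Elements of order $8$ in $\mathrm{P\Gamma L}_2(16)$ generate their own centralizers \cite{Atlas}. So Proposition~\ref{pro:max} gives $\langle PD,y\rangle=T$, even when $p=17$. The resulting pair is of infinite type.

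\smallskip
\noindent\textbf{Case 3.} $T=\SL_n(q)$ or $\SU_n(q)$, with $(n,q)\neq(3,3),(5,2)$.

If $n=2$, then $q\geq4$ is even and $|D|=2$. Let $y\notin D$ be an involution centralizing $D$. The Steinberg character has degree $p-1$, value $-1$ on $P\setminus\{1\}$ and value $0$ on involutions. So \eqref{eq:mu} is positive.

Let $n$ be odd. The group $D$ is generated by a field automorphism, which has minimal polynomial $X^n-1$ on the natural module. So there is a basis $u_i$ $(i\in\ZZ_n)$ on which this generator acts by $u_i\mapsto u_{i+1}$. In the unitary case the basis can be taken orthonormal, because unitary matrices that are conjugate in $\mathrm{GL}_n(q^2)$ are conjugate in $\mathrm{GU}_n(q)$ \cite{Wa}. Define $y$ by $u_i\mapsto\pm u_{-i}$, with one sign for all $i$, chosen so that $\det y=1$. Then $\langle D,y\rangle\cong\D_{2n}$. Since $|PD|$ is odd, $y\notin PD$, and so $\langle PD,y\rangle=T$.

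In the linear case, let $V$ be the deleted permutation module on the $p$ projective points. Then $V^P=0$, and $\mu(V)>0$ if $y$ moves some $D$-orbit of points. If $n\geq7$, it moves the orbit of $\langle u_0+u_1+u_3\rangle$, since $\{0,-1,-3\}$ is not a translate of $\{0,1,3\}$ in $\ZZ_n$. If $q\geq4$, it moves the orbit of $\langle u_0+cu_1\rangle$ for any $c\notin\{0,1,-1\}$. Only $(n,q)=(3,2)$ and $(5,3)$ remain. The first is covered by Case~1, and the second gives $121$, which is not prime.

In the unitary case, let $V$ be the part of the Weil representation of $\mathrm{GU}_n(q)$ fixed by the centre. By \cite{Ge}, its character is
\[
\chi(g)=-\frac1{q+1}\sum_{\lambda^{q+1}=1}(-q)^{\dim\ker(g-\lambda)}.
\]
Write $n=2k+1$. Then $\chi(1)=q(q^{2k}-1)/(q+1)=p-1$ and $\chi=-1$ on $P\setminus\{1\}$, so $V^P=0$. If $q$ is odd, the eigenspaces of $y$ have dimensions $k$ and $k+1$. If $q$ is even, its only eigenspace has dimension $k+1$. Hence, with $c=q-1$ or $c=q$ respectively,
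\[
\chi(y)=\frac{c\,((-q)^k-1)}{q+1}\leq\frac{\chi(1)}{q^k+1}.
\]
We have $q^k+1>n$ unless $q=2$ and $k\leq2$. These exceptions give $p=3$ or $(n,q)=(5,2)$, both of which are excluded. So \eqref{eq:mu} is positive.

\smallskip
\noindent\textbf{Case 4.} $T=\PSL_3(3)$, $\PSL_5(2)$, $\PSU_3(3)$, $\PSU_5(2)$, $\M_{11}$ or $\M_{23}$.

Suppose that $(\Si,T)$ is of infinite type, and let $V$ be irreducible with $V^P=0$ and $\mu(V)>0$. We use \cite{Atlas} throughout this case.

First assume that $T_v=PD$. In $\M_{23}$ the group $\N_T(D)$ has order $55$, so no element reverses the edge. In the other five groups, either $|D|=3$ and $\N_T(D)\cong\ZZ_3\times\Sy_3$, or $|D|=5$, $|\C_T(D)|\in\{5,15\}$ and $\N_T(D)/\C_T(D)\cong\ZZ_4$. So $\N_T(D)/D$ has a unique involution, and $T_{\{v,w\}}$ is the only subgroup in which $D$ has index $2$.

For $\PSU_3(3)$, $\PSU_5(2)$ and $\M_{11}$, this subgroup therefore lies in an overgroup $\PSL_2(p)$ of $T_v$, contrary to connectivity. For $\PSL_3(3)$ and $\PSL_5(2)$, it is the group $\langle D,y\rangle$ constructed as in Case~3, and $V$ must be the deleted permutation module. As $y$ fixes $5$ and $7$ points respectively, \eqref{eq:mu} gives $\mu(V)=(12-3\cdot4)/6=0$ and $\mu(V)=(30-5\cdot6)/10=0$, a contradiction.

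By Proposition~\ref{pro:max}, it remains to consider $T_v\cong\PSL_2(p)$ in $\PSU_3(3)$, $\PSU_5(2)$ or $\M_{11}$. In the two unitary groups, $V$ has dimension $p-1$ and Frobenius--Schur indicator $-1$. The group $T_v$ is $2$-transitive on the neighbours of $v$. Since $V^{T_{vw}}\neq0=V^{T_v}$, the restriction of $V$ to $T_v$ is the deleted permutation module of this action. That module is irreducible with indicator $+1$, a contradiction. For $\M_{11}$ we have $\Si=K_{12}$. Then $H\otimes\CC$ is the exterior square of the module of dimension $11$, which is irreducible of dimension $55$. So $V$ is not a constituent, contrary to Lemma~\ref{lm:crit}(2).
\end{proof}

To pass from lifted groups to full automorphism groups we need one more lemma.

\begin{lemma}\label{lm:unique}
All but finitely many $\Ga\in\cQ_p$ have the following properties.
\begin{enumerate}[\rm (1)]
\item $\Ga$ has no solvable arc-transitive group of automorphisms, and the basic pair $(\Ga_{N(\Ga)},T(\Ga))$ is of infinite type.
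\item If $(\Ga,E,N)$ is an admissible cover of any basic pair, then $N=N(\Ga)$ and $E/N=T(\Ga)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:red} and Lemma~\ref{lm:finite}, (1) fails for only finitely many graphs. Assume (1), and let $E_0$ be the preimage of $T(\Ga)$ in $\Aut(\Ga)$. This is a normal subgroup containing a Sylow $p$-subgroup, so it contains every automorphism of order $p$. By Lemma~\ref{lm:list}, each vertex stabilizer in $E_0$ has a unique subgroup of order $p$. Hence each vertex is fixed by exactly one subgroup of order $p$ in $\Aut(\Ga)$, and this subgroup lies in $E$ because $E$ is arc-transitive. Every automorphism of order $p$ fixes a vertex, so $E$ also contains them all. By Lemma~\ref{lm:adm}(3), $E=E_0$. Finally, both $N$ and $N(\Ga)$ are the solvable radical of this group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:valp}]
The last assertion, and with it the necessity of the list, follows from Lemmas~\ref{lm:list} and~\ref{lm:unique}(1). If $T$ is in the list, then some basic pair $(\Si,T)$ has infinitely many admissible covers by Lemma~\ref{lm:list}. By Lemma~\ref{lm:unique}(2), all but finitely many of them satisfy $T(\Ga)\cong T$.
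\end{proof}

\section{Proof of Theorem~\ref{th:val5}}

In this section $p=5$. We start with the basic pair $(K_6,\PSL_2(5))$, on the vertex set $\ZZ_5\cup\{\infty\}$ with $x\colon i\mapsto i+1$. The group $H$ has a basis consisting of the oriented triangles
\[
a_i=(\infty,i,i+1),\qquad b_i=(\infty,i,i+2)\qquad(i\in\ZZ_5).
\]
Let $L\cong\ZZ^4$ be the group of vectors in $\ZZ^5$ with coordinate sum $0$. Define a surjection $\psi\colon H\to L$ by
\[
\psi(a_i)=e_i-e_{i-2},\qquad \psi(b_i)=e_i-e_{i-1}.
\]
By \eqref{eq:X}, $\cX_n$ is the cover defined by $\psi$ modulo $n$.

\begin{lemma}\label{lm:R}
We have $R=\ker\psi$. Thus $\Lambda\cong\ZZ^4$, and $\cX_n$ is the cover of $K_6$ defined by $\Lambda/n\Lambda$.
\end{lemma}

\begin{proof}
The elements of $H$ fixed by $x$ are spanned by $\sum a_i$ and $\sum b_i$, which are the two pentagons rotated by $x$. The Sylow $5$-subgroup fixing $0$ is generated by $i\mapsto i/(i+1)$. It rotates the pentagons
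\[
(\infty,1,3,2,4)=b_1-a_2+b_2\qquad\text{and}\qquad(\infty,3,4,1,2)=a_3+b_4+a_1 .
\]
The remaining Sylow $5$-subgroups are its conjugates under $\langle x\rangle$. So $R$ is spanned by
\[
\sum a_i,\qquad\sum b_i,\qquad b_{i-1}+b_i-a_i,\qquad a_i+a_{i+2}+b_{i+3}\qquad(i\in\ZZ_5).
\]
All of these lie in $\ker\psi$. They also show that $H/R$ is generated by the images of $b_1,\dots,b_4$. Since $H/R$ maps onto $L\cong\ZZ^4$, this map is an isomorphism.
\end{proof}

\begin{lemma}\label{lm:K6}
The admissible covers of $(K_6,\PSL_2(5))$ are precisely the graphs $\cX_n$ with $5\nmid n$.
\end{lemma}

\begin{proof}
These covers are admissible by Lemmas~\ref{lm:crit}(1) and~\ref{lm:R}. For the converse, identify $T$ with $\A_5$, and let $r\neq5$ be a prime.

Consider the two $\FF_rT$-modules $\Lambda/r\Lambda$ and $U=\FF_r^5/\langle(1,1,1,1,1)\rangle$. Both have dimension $4$, and $x$ is fixed-point-free on both. So neither has a trivial composition factor. Since $\mathrm{GL}_2(r)$ has no subgroup $\A_5$, both are irreducible. Moreover $\Lambda\otimes\CC$ has no trivial constituent, so it affords the irreducible character of degree $4$. The two modules therefore have the same Brauer character, and $\Lambda/r\Lambda\cong U$.

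By this irreducibility and Nakayama's lemma, the submodules of $\Lambda$ of finite index prime to $5$ are the subgroups $n\Lambda$ with $5\nmid n$. So it remains to prove that $N$ is abelian in every admissible cover $(\Ga,E,N)$.

Suppose not. As $N$ is nilpotent, $E$ has a chief factor $V=N'/M$ with $[N',N]\leq M$. It is an $\FF_rT$-module for some prime $r\neq5$, and elements of order $5$ have no non-zero fixed vectors in it. By Lemma~\ref{lm:crit}(1), commutation induces a non-zero $T$-equivariant alternating bilinear map $\beta\colon U\times U\to V$.

Let $f_1,\dots,f_5\in U$ be the images of the basis vectors permuted by $T$. Put
\[
\beta_{ij}=\beta(f_i,f_j),\qquad \tau_{ijk}=\beta_{ij}+\beta_{jk}+\beta_{ki}.
\]
For distinct $i,j,k,l,m$, the vector $\beta_{ij}+\beta_{jk}+\beta_{kl}+\beta_{lm}+\beta_{mi}$ is fixed by a $5$-cycle, so it is $0$. Subtracting the same relation with $j$ and $k$ interchanged gives $\tau_{ijk}+\tau_{ljk}=0$. Hence
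\[
\tau_{ijk}=-\tau_{ljk}=\tau_{mjk}=-\tau_{ijk}.
\]
So $\tau_{ijk}$ does not depend on the order of its three distinct indices, and it is unchanged when one index is replaced. All these vectors are therefore equal, hence fixed by $T$, hence $0$. Trivially $\tau_{ijk}=0$ when two indices coincide. Summing over all $k$ and using $\sum f_k=0$, we get $5\beta_{ij}=0$. Thus $\beta=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:sporadic}
Let $(\Si,T)$ be a basic pair with $\Si\neq K_6$. Then $N=1$ in every admissible cover $(\Ga,E,N)$.
\end{lemma}

\begin{proof}
Suppose that $N\neq1$. By Lemma~\ref{lm:adm}, we may factor out a normal subgroup of $E$ and assume that $N$ is minimal normal. Then $N=V$ is an irreducible $\FF_rT$-module with $r\neq5$ and $V^P=0$. We go through Proposition~\ref{pro:five}.

\smallskip
\noindent\textbf{Case 1.} $T=\PSL_2(11)$, $\M_{11}$, $\M_{22}$ or $\PSL_3(4)$.

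Suppose that a Frobenius group $K\rtimes P$ with abelian kernel acts in characteristic prime to $|K|$, with $K$ acting non-trivially. Then $P$ permutes the non-trivial weight spaces of $K$ semiregularly, so it fixes a non-zero vector.

The first three groups contain $\PSL_2(11)$, and hence $\ZZ_{11}\rtimes\ZZ_5$. So $r=11$. But the irreducible $\PSL_2(11)$-modules in characteristic $11$ are even symmetric powers of the natural $\SL_2(11)$-module. Each has a zero weight, and an element of order $5$ lies in the split torus. So $V^P\neq0$.

The group $\PSL_3(4)$ contains the Frobenius group $\ZZ_2^4\rtimes\ZZ_5$, so $r=2$. An element of order $5$ in $\SL_3(4)$ lies in a subgroup $\SL_2(4)$ fixing a vector and a linear form. It therefore fixes a non-zero vector in each restricted irreducible module: the trivial module, the natural module, its dual, and the adjoint module. By Steinberg's tensor product theorem, again $V^P\neq0$.

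\smallskip
\noindent\textbf{Case 2.} $T=\A_6$ and $T_v=\D_{10}$.

The group $T_v$ lies in two subgroups $\A_5$. Each is generated by $T_v$ and a Klein four-group containing $T_{vw}\cong\ZZ_2$. These are the only two four-groups of $\A_6$ that contain $T_{vw}$. By connectivity, $T_{\{v,w\}}$ is therefore cyclic of order $4$.

Write $E_{\{v,w\}}=\langle y\rangle$ and $c=xy^2$. Then $E=\langle c,y\rangle$ and $c^2=y^4=(cy^2)^5=1$. The triangle groups of type $(2,4,k)$ with $k\leq4$ are solvable, so the image of $cy$ in $\A_6$ has order $5$. By Lemma~\ref{lm:adm}(2), $(cy)^5=1$. But
\[
\langle c,y\mid c^2=y^4=(cy)^5=(cy^2)^5=1\rangle
\]
is a presentation of $\A_6$ \cite{WebAtlas}. So $N=1$, a contradiction.

\smallskip
\noindent\textbf{Case 3.} $T=\A_9$, and $\Si$ is the odd graph.

By the ordinary and Brauer character tables of $\A_7$ \cite{Atlas,JLPW}, its only absolutely irreducible modules in characteristic $r\neq5$ on which a $5$-cycle is fixed-point-free are the two of dimension $4$ in characteristic $2$. A $3$-cycle is fixed-point-free on both. Hence $3$-cycles are fixed-point-free on $V$.

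Let $J$ be the graph on the $4$-subsets of $\{1,\dots,9\}$ in which two subsets are adjacent when they share three points. Each edge of $J$ corresponds to a unique path of length $2$ in $\Si$. This gives a map $H_1(J,\ZZ)\to H$ whose image contains all closed walks of even length, and so has index at most $2$.

The three vertices of a triangle of $J$ either lie in a common $5$-set or contain a common $3$-set. In the first case the triangle maps to $0$ in $H$. In the second it maps to a hexagon fixed vertexwise by a $3$-cycle, and so to $0$ in $V$. Thus, if triangles generate $H_1(J,\ZZ)$, then $|V|\leq2$, a contradiction.

That triangles generate is a standard fact, which we verify. Give each subset the sum of its elements as its weight; adjacent subsets have different weights. On a closed walk in $J$, choose a vertex $B$ of maximum weight. Write its neighbours on the walk as
\[
B'=(B\setminus\{b'\})\cup\{c'\},\qquad B''=(B\setminus\{b''\})\cup\{c''\},
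\]
so that $c'<b'$ and $c''<b''$. If $B'$ and $B''$ are equal or adjacent, remove $B$ from the walk. Otherwise $b'\neq b''$ and $c'\neq c''$, say $c'<c''$. Then $(B\setminus\{b''\})\cup\{c'\}$ is adjacent to $B$, $B'$ and $B''$ and is lighter than $B$, and we substitute it for $B$. Each step changes the homology class by a sum of triangles and lowers the total weight of the walk. So the process ends at a trivial walk.

\smallskip
\noindent\textbf{Case 4.} $T={}^2B_2(8)$ and $T_v=\N_T(P)\cong\AGL_1(5)$.

If $r$ is odd, every non-trivial irreducible ordinary or $r$-modular Brauer character $\varphi$ of $T$ has $\varphi(1)\geq14$ and $\varphi(x)\in\{0,\pm1\}$ \cite{Atlas,JLPW}. The fixed space of $x$ then has dimension $(\varphi(1)+4\varphi(x))/5>0$. So $r=2$.

The absolutely irreducible modules in characteristic $2$ are the tensor products of distinct Galois twists of the natural module $\FF_8^4$. On each twist, the eigenvalues of $x$ are the four primitive fifth roots of unity. So $x$ fixes a non-zero vector in any product of two or three twists, and $V$ is the natural module regarded over $\FF_2$. Bell~\cite{Bell} proved that $H^2(T,V)=0$ and $|H^1(T,V)|=8$. Hence $V$ has exactly $8|V|$ complements in $E$.

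In each complement, the subgroup mapping onto $T_v$ normalizes a Sylow $5$-subgroup of $VP$. It is therefore one of the $|V|$ conjugates $\N_E(P)^u=E_v^u$ with $u\in V$. Since $V$ permutes these conjugates regularly, exactly $8$ complements contain $E_v$.

Let $y\in E$ interchange $v$ and $w$. Each of these $8$ complements $C$ contains a unique element $y_C$ of $yV$. This element normalizes $E_{vw}$, and $C=\langle E_v,y_C\rangle$. So the elements $y_C$ are distinct. On the other hand, the elements of $yV$ normalizing $E_{vw}$ form a coset of $\C_V(E_{vw})$. The group $E_{vw}\cong\ZZ_4$ permutes the four eigenlines of $x$ regularly, so this centralizer has dimension $1$ over $\FF_8$, that is, order $8$. Hence $y=y_C$ for some $C$. Then $E=\langle E_v,y\rangle=C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:val5}]
The listed graphs lie in $\cQ_5$ by Proposition~\ref{pro:five} and Lemma~\ref{lm:K6}, and they have distinct orders.

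Let $\Ga\in\cQ_5$. If $\Ga$ has a solvable arc-transitive group of automorphisms, then it appears in (1). Otherwise it is an admissible cover of the basic pair $(\Ga_{N(\Ga)},T(\Ga))$. If the quotient is not $K_6$, then $\Ga$ appears in (2) by Lemma~\ref{lm:sporadic}. If the quotient is $K_6$, then $T(\Ga)$ contains the arc-transitive subgroup $\PSL_2(5)$, and $\Ga$ appears in (3) by Lemma~\ref{lm:K6}.

Now let $\Ga=\cX_n$ with $n>1$ and $5\nmid n$. By the previous paragraph and the order of $\Ga$, we have $\Ga_{N(\Ga)}=K_6$, so $|N(\Ga)|=n^4$. The group $\PGL_2(5)$ normalizes $\PSL_2(5)$, so it preserves $R$ and lifts to a subgroup $G=L_n.\PGL_2(5)$ of $\Aut(\Ga)$. The image of $G$ in $\Aut(\Ga)/N(\Ga)\leq\Sy_6$ is $2$-transitive of degree $6$, and so has no non-trivial abelian normal subgroup. Hence $L_n\leq N(\Ga)$, and equality holds by orders.

As $\PGL_2(5)$ is maximal in $\Sy_6$, either $\Aut(\Ga)=G$ or all of $\Sy_6$ lifts. In the latter case the pentagon $(\infty,0,1,2,3)$, which is rotated by an element of order $5$, maps to $0$ in $L_n$ by Lemma~\ref{lm:adm}(1). But its image is
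\[
\psi(a_0+a_1+a_2)=e_1+e_2-e_3-e_4\neq0 .
\]
Thus $\Aut(\Ga)=G\cong\ZZ_n^4.\Sy_5$.
\end{proof}

\section{Proof of Theorem~\ref{th:nonab}}

Let $p\geq7$, $T=\PSL_2(p)$, $\Si=K_{p+1}$ and $H=H_1(\Si,\ZZ)$.

\begin{lemma}\label{lm:wedge}
There are irreducible constituents $W$ of $H\otimes\CC$ and $W_2$ of $\bigwedge^2W$ with $W^P=0$ and $W_2^P=0$.
\end{lemma}

\begin{proof}
Take the character $\chi$ from Case~1 of Lemma~\ref{lm:list}. If $p=7$, it is the sum of two characters of degree $3$, at least one of which occurs in $H\otimes\CC$. On the corresponding module $W$, the eigenvalues of $x$ are $\zeta,\zeta^2,\zeta^4$ for a primitive seventh root of unity $\zeta$. On $\bigwedge^2W$ they are $\zeta^3,\zeta^5,\zeta^6$, as required.

Let $p\geq11$. We may then choose $\theta$ with $\theta^2\neq1$, so that $\chi$ is afforded by an irreducible constituent $W$ of $H\otimes\CC$. Each non-trivial character of $P$ occurs once in $W$. So $(\bigwedge^2W)^P$ is a direct sum of $(p-1)/2$ lines, which $D$ permutes in at most two orbits. Hence $\dim(\bigwedge^2W)^{PD}\leq2$, and the Steinberg module occurs at most twice in $\bigwedge^2W$.

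The Steinberg module has dimension $p$, and its $P$-fixed space has dimension $1$. By the character table of $T$, every other irreducible module $Y$ with $Y^P\neq0$ satisfies $\dim Y\leq\frac{p+1}2\dim Y^P$. So the constituents of $\bigwedge^2W$ with non-zero $P$-fixed vectors have total dimension at most
\[
\frac{p+1}2\cdot\frac{p-1}2+2\Bigl(p-\frac{p+1}2\Bigr)=\frac{(p-1)(p+5)}4<\frac{(p-1)(p-2)}2 .
\]
The right-hand side is $\dim\bigwedge^2W$, so $W_2$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonab}]
Let $r\equiv1\pmod{|T|}$ be a prime. The representation theory of $T$ over $\FF_r$ is the same as over $\CC$, so we may regard $W$ and $W_2$ as $\FF_rT$-modules.

The fundamental group $F$ of $\Si$ is free. Let $Q$ be its largest quotient of exponent $r$ and class at most $2$. The kernel of $F\to Q$ is characteristic, so $T$ lifts to the cover with group $Q$. By the Schur--Zassenhaus theorem, the lifted group is $Q\rtimes T$.

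Under the Baer correspondence, $Q$ is a free nilpotent Lie algebra of class $2$ over $\FF_r$ on which $T$ acts. By Maschke's theorem, this algebra is $(H/rH)\oplus\bigwedge^2(H/rH)$ as a $T$-module, with the natural bracket. It maps $T$-equivariantly onto the Lie algebra $W\oplus W_2$, in which $W_2$ is central and the bracket is a projection $\bigwedge^2W\to W_2$.

Thus $Q$ has a non-abelian $T$-invariant quotient $N$ on which the elements of order $p$ are fixed-point-free. By Lemma~\ref{lm:adm}, the corresponding cover $\Ga$ of $K_{p+1}$ lies in $\cQ_p$. There are infinitely many choices of $r$, and by Lemma~\ref{lm:unique}(2) we have $N(\Ga)=N$ for all but finitely many of them.
\end{proof}

\section{Final remark}

Together with \cite{FHKKM,YF}, Theorem~\ref{th:val5} completes the classification of connected symmetric graphs with a quasi-semiregular automorphism in valencies $3$, $4$ and $5$. For $p\geq7$, our results fall short of a full classification in two respects. We have not listed the finitely many exceptional graphs in Theorem~\ref{th:valp}, and we have not described all the covers belonging to the four families. In view of Theorem~\ref{th:nonab}, the following question is a natural first step for the second task.

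\medskip
\noindent\textbf{Problem B.} Is there a constant $c$, independent of $p$, such that every admissible cover of $(K_{p+1},\PSL_2(p))$ with $|N|$ prime to $|\PSL_2(p)|$ has $N$ of nilpotency class at most $c$?

\end{document}
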